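# A short proof of the Schatten class criteria for Hankel operators on Hardy and Paley–Wiener spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bampouras and Perfekt characterized Schatten class Hankel operators by Besov conditions for general convex domains, for strongly convex domains and for the product Hardy space. We prove all of these theorems by one short, self-contained argument. For strongly convex domains it gives every $1\le p<\infty$, where only $p<2n/(n-1)$ was known.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$ be open, convex and free of lines. For $x\in\Omega$ put
$$D(x)=\{h:x\pm h\in\Omega\},\qquad \omega(x)=|D(x)|=|\Omega\cap(2x-\Omega)|.$$
The set $D(x)$ is bounded, convex and symmetric. We write $D_K,\omega_K$ for the same objects in another domain $K$.

A *decomposition* is a sequence of open parallelepipeds $A_\nu\subset\Omega$, with centres $z_\nu$ and volumes $w_\nu$, such that:

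- **(A1)** $\omega\approx w_\nu$ on $A_\nu$;
- **(A2)** for some $\kappa<1$, the sets $z_\nu+\kappa(A_\nu-z_\nu)$ cover $\Omega$;
- **(A3)** each $A_\nu$ meets at most $N$ of the $A_\mu$.

Every admissible decomposition in the sense of [BP1] has these properties. Section 6 constructs one for every $\Omega$.

Write $[c]_p=\|\mathcal F^{-1}c\|_{L^p}$. A *partition* is a sequence $\psi_\nu\in C_c^\infty(2A_\nu)$ with $\sum\psi_\nu=1$ on $2\Omega$ and $\sup_\nu[\psi_\nu]_1<\infty$. For a distribution $b=\widehat\varphi$ on $2\Omega$, the norm of $\varphi$ in $B^s_{p,p}(2\Omega)$ is
$$\|b\|_{B_p^s}=\big\|(w_\nu^s[b\psi_\nu]_p)_\nu\big\|_{\ell^p}.$$

On the Fourier side, the Hankel operator $H=H_b^{\sigma,\tau}$ acts on $L^2(\Omega)$ with kernel $\omega(x)^\sigma b(x+y)\omega(y)^\tau$. With the bilinear pairing $(f,g)=\int fg$, this means
$$(H(\omega^{-\tau}f),\omega^{-\sigma}g)=\langle b,f*g\rangle,\qquad f,g\in C_c^\infty(\Omega).\tag{1}$$
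The class $S^\infty$ consists of all bounded operators. We set $\|H\|_{S^p}=\infty$ if no operator in $S^p$ satisfies (1).

Call $\Omega$ *strongly convex* if it is bounded and has $C^2$ boundary with positive principal curvatures. Put
$$\alpha=1\ \text{ if $\Omega$ is a polyhedron},\qquad \alpha=\tfrac2{n+1}\ \text{ otherwise}.$$

**Theorem.** *Fix a decomposition and a partition. Let $1\le p\le\infty$, $p_*=\max(p,2)$ and $s=\sigma+\tau+1/p$. The following hold with constants independent of $b$.*

**(a)** *For all real $\sigma,\tau$, we have $\|b\|_{B^s_p}\lesssim\|H_b^{\sigma,\tau}\|_{S^p}$.*

**(b)** *Suppose that $p\le2$, or that $\Omega$ is a polyhedron, or that $\Omega$ is strongly convex. Then $\|H_b^{\sigma,\tau}\|_{S^p}\lesssim\|b\|_{B_p^s}$ whenever*
$$\sigma,\tau>-\alpha/p_*\quad\text{and}\quad\sigma+\tau>-\alpha/p.\tag{2}$$

**(c)** *If $\Omega=\mathbb R^n_+$, the condition on $\sigma+\tau$ in (2) can be dropped.*

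### Previous results

The one-variable theory is due to Peller and Rochberg [Pe, R]. Peng treated the cube, and the disc for $p\le2$ [P1, P2]. Pott and Smith treated the product Hardy space for $1<p<\infty$ [PS].

The main results of Bampouras and Perfekt [BP1] are all contained in the Theorem:

- Their Theorem 1.4 is (a).
- Their Theorem 1.3 is (b) for $p\le2$. With (a) it gives their Corollary 1.5.
- Their Theorem 1.1, on the product Hardy space, is (a) with (c).
- Their Theorem 1.2, on strongly convex domains, assumes $\sigma,\tau>-\frac\alpha2+\varepsilon$ and $\sigma+\tau>-\frac\alpha p+(n-1)\alpha\varepsilon$, where $\varepsilon=\frac12-\frac1{p_*}$. These conditions imply (2), since $\alpha\le1$. For $\sigma=\tau=0$ they require $p<2n/(n-1)$.

In 2026 the same authors showed that every $\Omega$ is admissible [BP2]. Bampouras [B] then used the machinery of [BP1] to prove (b) for all polyhedra and $p<\infty$.

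### What is new

The proof uses no result from these papers. It is simpler in four ways.

1. For $p>2$, both [BP1] and [B] cut $H$ into blocks $A_\mu\times A_\nu$, pass from the matrix of block norms to a positive integral operator, and run a Schur test based on precise estimates of $\omega(\frac{x+y}2)$. We replace all of this by one Cauchy–Schwarz inequality, (11), and a count of overlapping sets.
2. Necessity follows directly from Bessel's inequality and Plancherel's theorem, without interpolation.
3. No interpolation or duality theory of Besov spaces is needed.
4. The floating body theorems of Bárány–Larman [BL] and Schütt [S], on which [BP1] relies, are replaced by two short direct arguments.

The first change also retains orthogonality that block norms discard. This gives the larger range for strongly convex domains, which to my knowledge is new even for the disc.

### Standard tools

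Besides basic Fourier analysis, we use the following textbook facts (see [Si, Ch. 2] and [Sch]).

- *Three lines.* Let $T(z)$ be an entire operator function, bounded on $0\le\operatorname{Re}z\le1$. If $\|T(z)\|_{S^{p_j}}\le C$ on $\operatorname{Re}z=j$ for $j=0,1$, then $\|T(t)\|_{S^p}\le C$ for $0<t<1$ and $\frac1p=\frac{1-t}{p_0}+\frac t{p_1}$.
- *Fatou property.* Closed balls of $S^p$ are closed under weak operator limits.
- *John's theorem.* Every bounded open convex set has an affine image between the unit ball $\mathbb B$ and $n\mathbb B$. For symmetric sets, a linear image lies between $\mathbb B$ and $\sqrt n\,\mathbb B$.
- *Blaschke's rolling theorem.* A strongly convex domain is touched at each boundary point by an inscribed ball of a fixed radius $r$ and a circumscribed ball of a fixed radius $R$.

## 2. Preparation

**Enlarged cells.** If $x\in\Omega$ and $y=x+th\in\Omega$, with $h\in D(x)$ and $t>0$, then
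$$D(y)\subset(1+t)D(x),\qquad\text{and}\qquad(1-t)D(x)\subset D(y)\ \text{ if }t<1.\tag{3}$$
These inclusions follow from convexity and the identities
$$x\pm\frac k{1+t}=\frac{(y\pm k)+t(x-h)}{1+t},\qquad y\pm(1-t)k=t(x+h)+(1-t)(x\pm k).$$
In particular, $\omega$ is continuous on $\Omega$. Define
$$K_\nu=\Omega\cap(z_\nu+3D(z_\nu)).$$
By symmetry, $A_\nu\subset z_\nu+D(z_\nu)\subset K_\nu$. If $x,y\in\Omega$ have midpoint $z\in A_\nu$, then $x-z$ and $y-z$ lie in $D(z)\subset2D(z_\nu)$. Together with (3) and (A1), this gives
$$x+y\in2A_\nu\ \Rightarrow\ x,y\in K_\nu;\qquad |K_\nu|\approx w_\nu;\qquad\omega\lesssim w_\nu\text{ on }K_\nu.\tag{4}$$

The remaining geometry is contained in one lemma, proved in Section 5.

**Lemma.** *For $\beta<\alpha$, uniformly in $\nu$,*
$$\int_{K_\nu}(\omega/w_\nu)^{-\beta}\,dx\lesssim w_\nu.\tag{5}$$
*If $\Omega$ is a polyhedron or is strongly convex, then for $\gamma>0$, uniformly in $x\in\Omega$,*
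$$\sum_{\nu:\,x\in K_\nu}(\omega(x)/w_\nu)^\gamma\lesssim1.\tag{6}$$

**Cutoffs.** The norm $[\cdot]_1$ is invariant under affine changes of variable, and $[c\psi]_p\le[c]_p[\psi]_1$ by Young's inequality. Write $\mu\sim\nu$ if $A_\mu$ meets $A_\nu$. In that case $w_\mu\approx w_\nu$. For two partitions $\psi,\psi'$ we have
$$[b\psi'_\nu]_p\lesssim\sum_{\mu\sim\nu}[b\psi_\mu]_p,$$
so all partitions give equivalent norms.

For $p<\infty$ the same estimate shows that $\sum b\psi_\nu$ converges to $b$ in norm whenever that norm is finite. Also, Cauchy sequences converge as distributions, and then in norm. Hence the distributions of finite norm form the completion used as the definition in [BP1].

We now choose a convenient partition. Let $T_\nu$ map $2A_\nu$ affinely onto $Q=(-\frac12,\frac12)^n$. Fix nonnegative $\theta,\rho\in C_c^\infty(Q)$ with $\theta=1$ on $\kappa Q$ and $\rho=1$ on $\operatorname{supp}\theta$. Put $\lambda(t)=(\rho*\rho)(2t)$. Let $\theta_\nu,\rho_\nu,\lambda_\nu$ be the compositions of these functions with $T_\nu$, and set
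$$\psi_\nu=\theta_\nu\prod_{\mu<\nu}(1-\theta_\mu).$$
By (A2), the sum of the $\psi_\nu$ telescopes to $1$ on $2\Omega$. Only the factors with $\mu\sim\nu$ matter, so $[c\psi_\nu]_p\le(1+[\theta]_1)^N[c\theta_\nu]_p$. Taking $c=1$ and $p=1$ shows that $(\psi_\nu)$ is a partition.

Since $\lambda>0$ on $\operatorname{supp}\theta$, we have $\theta/\lambda\in C_c^\infty$. Therefore
$$[b\psi_\nu]_p\lesssim[b\theta_\nu]_p\le[\theta/\lambda]_1\,[b\lambda_\nu]_p.\tag{7}$$

Finally, put $e_\xi(x)=e^{2\pi ix\cdot\xi}$. Let $\mathcal L^p$ be the $L^p$ space of functions $F=(F_\nu(\xi))$ on $\mathbb N\times\mathbb R^n$, with measure $w_\nu\,d\xi$ on the $\nu$th copy of $\mathbb R^n$.

## 3. Necessity: proof of (a)

We test $H$ on modulated bumps, as [BP1] does for $p=\infty$, and use the convexity argument behind the Berezin–Lieb inequalities.

The function $r_\nu(x)=\rho_\nu(2x)$ is supported in $A_\nu$, and a change of variables gives $r_\nu*r_\nu=w_\nu\lambda_\nu$. Put
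$$u_\nu=(w_\nu/\omega)^\sigma r_\nu,\qquad v_\nu=(w_\nu/\omega)^\tau r_\nu.$$
By (A1), both are bounded by $C1_{A_\nu}$. By (1),
$$F_\nu(\xi):=w_\nu^{\sigma+\tau}\mathcal F^{-1}(b\lambda_\nu)(\xi)=w_\nu^{-1}\big(H(v_\nu e_\xi),u_\nu e_\xi\big).$$
In view of (7), it suffices to prove $\|F\|_{\mathcal L^p}\lesssim\|H\|_{S^p}$. For $p=\infty$ this is immediate.

For $p<\infty$, take the Schmidt expansion $(Hf,g)=\sum_js_j(f,f_j)(g,g_j)$, with $(f_j)$ and $(g_j)$ orthonormal. Then $|F|\le\sum_js_jk_j$, where
$$k_j(\nu,\xi)=w_\nu^{-1}|(v_\nu e_\xi,f_j)|\,|(u_\nu e_\xi,g_j)|.$$
Cauchy–Schwarz and Bessel's inequality give
$$\sum_jk_j(\nu,\xi)\le w_\nu^{-1}\|v_\nu\|_2\|u_\nu\|_2\lesssim1.$$
Cauchy–Schwarz, Plancherel's theorem and (A3) give
$$\|k_j\|_{\mathcal L^1}\le\sum_\nu\|v_\nu f_j\|_2\|u_\nu g_j\|_2\lesssim1.$$
By the first bound and Jensen's inequality, $|F|^p\lesssim\sum_js_j^pk_j$. Integrating and using the second bound yields $\|F\|_{\mathcal L^p}^p\lesssim\sum_js_j^p$. ∎

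## 4. Sufficiency: proof of (b) and (c)

Call a measurable $F$ *simple* if it takes finitely many values and has compact support in $\mathbb N\times\mathbb R^n$. For such $F$ define
$$b_F=\sum_\nu w_\nu^{-\sigma-\tau}\rho_\nu\widehat F_\nu,\qquad W^{\sigma,\tau}F=H^{\sigma,\tau}_{b_F}.$$
Call the triple $(1/p,\sigma,\tau)$ *good* if $\|W^{\sigma,\tau}F\|_{S^p}\lesssim\|F\|_{\mathcal L^p}$ for all simple $F$.

It suffices to show that the triples in (b) and (c) are good. Indeed, given $b$ of finite norm, let $F_\nu=w_\nu^{\sigma+\tau}\mathcal F^{-1}(b\psi_\nu)$, so that $\|F\|_{\mathcal L^p}=\|b\|_{B^s_p}$. Choose simple $F^k\to F$ pointwise with $|F^k|\le|F|$. By dominated convergence and local finiteness of the cover, $b_{F^k}\to\sum\rho_\nu\psi_\nu b=b$ as distributions on $2\Omega$. Now (1) and the Fatou property give the required bound.

### Three endpoint estimates

Define $G$ by $\widehat G_\nu=\rho_\nu\widehat F_\nu$, so that $\|G\|_{\mathcal L^p}\le[\rho]_1\|F\|_{\mathcal L^p}$. Put
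$$U_\nu=1_{K_\nu}(\omega/w_\nu)^\sigma,\qquad V_\nu=1_{K_\nu}(\omega/w_\nu)^\tau.$$
By (4), the kernel of $W=W^{\sigma,\tau}F$ is
$$\sum_\nu U_\nu(x)\widehat G_\nu(x+y)V_\nu(y)=\sum_\nu\int G_\nu(\xi)\,(U_\nu e_{-\xi})(x)\,(V_\nu e_{-\xi})(y)\,d\xi.\tag{8}$$

**(i)** *The triple $(1,\sigma,\tau)$ is good if $\sigma,\tau>-\alpha/2$.* As in [BP1], we sum the trace norms of the rank-one kernels in (8). By (5),
$$\|W\|_{S^1}\le\sum_\nu\|G_\nu\|_1\|U_\nu\|_2\|V_\nu\|_2\lesssim\|G\|_{\mathcal L^1}.\tag{9}$$

**(ii)** *The triple $(\frac12,\sigma,\tau)$ is good if $\sigma,\tau>-\alpha/2$ and either $\max(\sigma,\tau)\ge0$ or $\Omega=\mathbb R^n_+$.* At each point at most $N$ terms of (8) are nonzero, so
$$\|W\|_{S^2}^2\le N\sum_\nu\int_{2A_\nu}|\widehat G_\nu|^2\,(U_\nu^2*V_\nu^2).\tag{10}$$
It is therefore enough that $U_\nu^2*V_\nu^2\lesssim w_\nu$ on $2A_\nu$. If one exponent is nonnegative, the corresponding factor is bounded by (4), and the other has integral $\lesssim w_\nu$ by (5). If $\Omega=\mathbb R^n_+$, then $\omega(x)=2^nx_1\cdots x_n$. The beta integral gives $(\omega^{2\sigma}*\omega^{2\tau})(2z)=C\omega(z)^{2\sigma+2\tau+1}$, and (A1) applies.

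**(iii)** *The triple $(0,\sigma,\tau)$ is good if $\sigma,\tau>0$ and (6) holds.* By (8), Cauchy–Schwarz and Plancherel,
$$|(Wf,g)|=\Big|\sum_\nu\int G_\nu\,\widehat{V_\nu f}\;\widehat{U_\nu g}\Big|\le\|G\|_{\mathcal L^\infty}\Big(\sum_\nu\|V_\nu f\|_2^2\Big)^{1/2}\Big(\sum_\nu\|U_\nu g\|_2^2\Big)^{1/2}.\tag{11}$$
By (6), the functions $\sum V_\nu^2$ and $\sum U_\nu^2$ are bounded.

### The good triples form a convex set

We vary the weights analytically, a classical device for Hankel operators [Pe]. Let $P_0,P_1$ be good, write $(q(z),\sigma(z),\tau(z))=(1-z)P_0+zP_1$, and fix $0<t<1$.

Let $F$ be simple, of norm one in $\mathcal L^{1/q(t)}$. Put $F^z=F|F|^{q(z)/q(t)-1}$ where $F\ne0$, and $F^z=0$ elsewhere. If $q(t)=0$, put $F^z=F$ instead. On the line $\operatorname{Re}z=j\in\{0,1\}$, the function $F^z$ has norm one in $\mathcal L^{1/q(j)}$.

For compact $E\subset\Omega$, the operator function
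$$T(z)=1_E\,(W^{\sigma(z),\tau(z)}F^z)\,1_E$$
is entire and bounded on the strip, because $F$ is simple and $\log\omega$ is bounded on $E$. The imaginary parts of $\sigma(z)$ and $\tau(z)$ only contribute unimodular functions of $x$, of $y$ and of $\nu$. Hence $\|T(z)\|_{S^{1/q(j)}}\le C$ on $\operatorname{Re}z=j$, with $C$ independent of $E$ and $F$. Apply the three lines theorem and let $E$ exhaust $\Omega$. By the Fatou property, $(1-t)P_0+tP_1$ is good.

### Conclusion

Condition (2) says that the interval $(-\frac\sigma\alpha,\frac1p+\frac\tau\alpha)$ is nonempty and meets $[\frac1p-\frac1{p_*},\frac1{p_*}]$. Take $a$ in the intersection and put $a'=\frac1p-a$. Then $(a,a')\in[0,\frac12]^2$, and both $\sigma_0=\sigma+\alpha a$ and $\tau_0=\tau+\alpha a'$ are positive. The affine map
$$(t,t')\mapsto(t+t',\ \sigma_0-\alpha t,\ \tau_0-\alpha t')$$
sends $(a,a')$ to $(\frac1p,\sigma,\tau)$.

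By (i) and (ii), it sends the corners $(\frac12,\frac12)$, $(\frac12,0)$ and $(0,\frac12)$ to good triples. If $p\le2$, then $(a,a')$ lies in the triangle with these corners. If $\Omega$ is a polyhedron or is strongly convex, the fourth corner $(0,0)$ also gives a good triple, by (iii). Convexity now proves (b).

For (c), where $\alpha=1$, the triple $(\frac1p,\sigma,\tau)$ lies on a segment between two good triples. For $p\le2$ these are $(1,\sigma,\tau)$ and $(\frac12,\sigma,\tau)$. For $p>2$ they are
$$\big(0,\ \sigma+\tfrac1p,\ \tau+\tfrac1p\big)\quad\text{and}\quad\big(\tfrac12,\ \sigma+\tfrac1p-\tfrac12,\ \tau+\tfrac1p-\tfrac12\big).\qquad∎$$

## 5. Proof of the Lemma

For $\beta\le0$, estimate (5) follows from (4). So let $0<\beta<\alpha$. Note that $\omega\ge\omega_K$ on every open convex $K\subset\Omega$.

### Estimate (5) for general domains

It suffices to show that every bounded open convex set $K$ satisfies
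$$\int_K\omega_K^{-\beta}\le C_{n,\beta}|K|^{1-\beta},\qquad0<\beta<\tfrac2{n+1}.\tag{12}$$
This inequality is affinely invariant, so assume $\mathbb B\subset K\subset n\mathbb B$. The gauge $g$ of $K$ is convex, positively homogeneous and $1$-Lipschitz, and $K=\{g<1\}$. With $\mathbf e_i$ the standard basis, put
$$M(x)=\sup_{r>0,\ 1\le i\le n}\frac{g(x+r\mathbf e_i)+g(x-r\mathbf e_i)-2g(x)}{r^2}\in(0,\infty].$$
The function $1/M$ plays the role of the rolling radius of Schütt and Werner [SW].

On a line parallel to $\mathbf e_i$, the second derivative $g''$ is a positive measure of mass at most $2$. The quotient above is at most $r^{-1}g''((x_i-r,x_i+r))$. The one-dimensional Hardy–Littlewood maximal inequality and Fubini's theorem therefore give
$$|\{x\in K:M(x)>t\}|\le C_n/t.\tag{13}$$

Fix $x\in K$ with $M(x)<\infty$. Put $\delta=1-g(x)$ and $r=(\delta/M(x))^{1/2}$, and let $\xi$ be a subgradient of $g$ at $x$. The function
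$$h\mapsto g(x+h)-g(x)-\xi\cdot h$$
is convex, nonnegative and zero at the origin. For each $i$, its values at $\pm r\mathbf e_i$ have sum at most $\delta$. By convexity, it is less than $\delta$ when $|h|<r/\sqrt n$.

Thus $D_K(x)$ contains an $(n-1)$-dimensional disc of radius $r/\sqrt n$ orthogonal to $\xi$. It also contains $\delta\mathbb B$. Taking the convex hull gives
$$\omega_K(x)\gtrsim\delta r^{n-1}=(1-g(x))^{\frac{n+1}2}M(x)^{-\frac{n-1}2}.$$

Put $c=\beta\frac{n+1}2$ and $c'=\beta\frac{n-1}2$. Both are less than $1$. Since $M$ is homogeneous of degree $-1$, integration along rays from the origin gives
$$\int_K\omega_K^{-\beta}\lesssim\int_K(1-g)^{-c}M^{c'}=\frac{\int_0^1(1-t)^{-c}\,t^{n-1-c'}dt}{\int_0^1t^{n-1-c'}dt}\int_KM^{c'}.$$
The last integral is at most $C_{n,\beta}$ by (13). This proves (12).

### Estimate (5) for polyhedra

First take the standard simplex $\Delta$, with barycentric coordinates $x_1,\dots,x_n$ and $x_0=1-\sum x_i$. Where $x_0$ is the largest coordinate, $D_\Delta(x)$ contains the box $\{|h_i|<x_i/n\}$, so $\omega_\Delta(x)\gtrsim x_1\cdots x_n$. By symmetry and affine invariance, every simplex therefore satisfies $\int_\Delta\omega_\Delta^{-\beta}=C|\Delta|^{1-\beta}$, with $C<\infty$ for $\beta<1$.

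Now let $\Omega=\{\ell_1>0,\dots,\ell_L>0\}$, where $\ell_i$ is affine with linear part $\ell_i'$. Then
$$D(z)=\{h:|\ell_i'(h)|<\ell_i(z)\text{ for all }i\}.\tag{14}$$
So $K_\nu$ is a polytope with at most $3L$ facets, and hence with boundedly many vertices. Up to a null set, it is the union of the open simplices spanned by its vertices. Summing over these simplices gives (5).

### Estimate (6) for polyhedra

Let $I$ range over the index sets for which $(\ell_i')_{i\in I}$ is a basis of the dual space, and put $q_I=\prod_{i\in I}\ell_i$. As observed in [B],
$$\omega\approx\min_Iq_I.$$
To see this, keep only the constraints $i\in I$ in (14). They define a parallelepiped $P_I\supset D(z)$ of volume $\approx q_I(z)$. Choose $I$ minimizing $|P_I|$. By Cramer's rule, every $\ell_j'/\ell_j(z)$ is a combination of the $\ell_i'/\ell_i(z)$, $i\in I$, with coefficients in $[-1,1]$. Hence $\frac1nP_I\subset D(z)$.

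If $x\in K_\nu$, then $\ell_i(x)<4\ell_i(z_\nu)$ by (14). So $\ell_i>\ell_i(z_\nu)/2>\ell_i(x)/8$ on the half-size cell $z_\nu+\frac12(A_\nu-z_\nu)$. Using (A1) and (A3), and then $(\ell_i)_{i\in I}$ as coordinates, we get
$$\sum_{\nu:\,x\in K_\nu}w_\nu^{-\gamma}\lesssim\int_{\{\ell_i>\ell_i(x)/8\ \forall i\}}\omega^{-1-\gamma}\lesssim\sum_I\prod_{i\in I}\int_{\ell_i(x)/8}^\infty\frac{dt}{t^{1+\gamma}}\approx\sum_Iq_I(x)^{-\gamma}\lesssim\omega(x)^{-\gamma}.$$

### Estimate (6) for strongly convex domains

Let $d=d(z)=\operatorname{dist}(z,\partial\Omega)$. Choose coordinates in which a boundary point nearest to $z$ is the origin and $z=d\,\mathbf e_n$. By the rolling theorem,
$$\{|y|^2<2ry_n\}\subset\Omega\subset\{|y|^2<2Ry_n\}.$$
Applying the second inclusion to $z\pm h$ shows that $|h_n|<d$ and $|h|^2<2Rd$ for $h\in D(z)$. Conversely, $D(z)$ contains $d\,\mathbb B$. It also contains the disc $\{h_n=0,\ |h|^2<rd\}$: use the first inclusion if $d\le r$, and the ball $d\,\mathbb B$ otherwise. Hence
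$$\omega(z)\approx d(z)^{\frac{n+1}2},\qquad\operatorname{diam}D(z)\lesssim d(z)^{1/2}.$$

Fix $x$, and consider the indices $\nu$ with $x\in K_\nu$ and $\delta\le d(z_\nu)<2\delta$. Each corresponding $A_\nu$ has volume $\approx\delta^{(n+1)/2}$ and lies in
$$\{z\in\Omega:|z-x|\le C\delta^{1/2},\ d(z)\le C\delta\}.$$
This set has volume $\lesssim\delta\cdot\delta^{(n-1)/2}$, since $\partial\Omega$ is a finite union of Lipschitz graphs. By (A3), there are boundedly many such $\nu$.

Thus the sum in (6) has boundedly many terms for each dyadic size of $w_\nu$. All its terms satisfy $w_\nu\gtrsim\omega(x)$, by (4). The sum is therefore dominated by a geometric series. ∎

This completes the proof of the Theorem.

## 6. Decompositions exist

For completeness, we include a condensed form of the packing argument of [BP2]. By John's theorem, for each $z\in\Omega$ there is an open parallelepiped $P(z)$, centred at $0$, with
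$$P(z)\subset\tfrac12D(z)\subset nP(z).$$
Put $\eta=1/(16n)$. Choose a maximal family $(z_\nu)$ for which the sets $z_\nu+\eta D(z_\nu)$ are disjoint, and let $A_\nu=z_\nu+P(z_\nu)$.

Property (A1) follows from (3). So does the following fact: if $x+\frac12D(x)$ meets $y+\frac12D(y)$, then $D(x)\subset3D(y)$.

By this fact and maximality, each $x\in\Omega$ lies in some $z_\nu+4\eta D(z_\nu)\subset z_\nu+\frac12P(z_\nu)$. This is (A2).

If $A_\mu$ meets $z+\frac12D(z)$, then $z_\mu+\eta D(z_\mu)$ lies in $z+3D(z)$ and has volume at least $(\eta/3)^n\omega(z)$. By disjointness there are at most $(9/\eta)^n$ such $\mu$. Taking $z=z_\nu$ gives (A3).

The two further axioms of [BP1], which our proof did not need, hold as well. Taking $z=\frac12(z_\nu+z_{\nu'})$ shows that $\frac12(A_\nu+A_{\nu'})\subset z+\frac12D(z)$ meets boundedly many cells. And $\mu\sim\nu$ implies $A_\mu-z_\nu\subset(1+6n)P(z_\nu)$.
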